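\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\begin{document}

\title[Characters and the Atiyah Conjecture]
{Characters, congruence subgroups and the Atiyah conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a torsion-free finite extension of a $p$-adic congruence
subgroup. Farkas and Linnell proved that $\Qbar[G]$ lies in a division
ring of operators affiliated to the von Neumann algebra of $G$. We
give a short proof. A character computation in one finite quotient of
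$G$ replaces the cohomology of profinite groups, and the remaining
algebra is reduced to Hilbert's theorems on polynomial rings.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and positive integers $d,u$. For $j\ge1$, let
$\CS(j,d,p)$ be the kernel of the reduction map
\[
\GL_d(\mathbb{Z}_p)\longrightarrow\GL_d(\mathbb{Z}/p^j\mathbb{Z}).
\]
We take $u\ge2$ if $p=2$. This costs nothing in the theorem below,
since $\CS(1,d,2)$ has torsion. Write $\Qbar$ for the field of
algebraic numbers in $\mathbb{C}$, and $\mathcal{U}(G)$ for the ring
of operators affiliated to the von Neumann algebra of a group $G$,
regarded as a discrete group. Our purpose is to give a simple proof of

\begin{Thm}[Farkas--Linnell \cite{FL}] \label{Tmain}
If a torsion-free group $G$ has a normal subgroup
$\Gamma\cong\CS(u,d,p)$ of finite index, then some division ring
$D(G)$ satisfies $\Qbar[G]\subseteq D(G)\subseteq\mathcal{U}(G)$.
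\end{Thm}

The proof in \cite{FL} has three stages. The first shows, following
Lazard \cite{Lazard}, that the completed group ring of $\Gamma$ is a
noetherian domain. The second passes from $\Gamma$ to $G$. It rests on
Serre's theorem about the cohomological dimension of torsion-free
profinite groups \cite{Serre}, Brumer's theorem on global dimension
\cite{Brumer}, and the method of Walker and Brown \cite{Walker,Brown}.
Neumann \cite{Neumann} and Ardakov and Brown \cite{AB} take the same
route. The third stage uses Ore localization to compute ranks in
finite quotients asymptotically. Bergeron, Linnell, L\"uck and Sauer
\cite{BLLS} rework the third stage and quote the other two.
Jaikin-Zapirain's base change theorem \cite{Jaikin} upgrades $\Qbar$
to $\mathbb{C}$, but needs the result over $\Qbar$ as input; see
\cite[Theorem 2.11]{FN}.

The point of this note is that the second stage, which is the deep
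one, can be dropped. We only need to know that a certain rank over
$\Gamma$ is divisible by $[G:\Gamma]$. Taking syzygies reduces this to
modules that are free over the completed group ring of $\Gamma$. Such
a module yields a representation of a finite quotient of $G$ in
characteristic zero. Jordan normal form shows that its character
vanishes away from the identity, and the divisibility follows. The
other two stages shrink as well. A single count of monomials gives
both Lazard's graded ring and the estimate we need, so dimension
subgroups and Ore localization do not appear.

Several ingredients are borrowed. The filtration is Lazard's, and
lifting presentations from graded modules is a standard technique
\cite[Chapter III, \S2]{Bourbaki}. Proposition \ref{Plimit} is a form
of a theorem of Harris \cite{Harris}; as in \cite{FL,BLLS}, it is
obtained by using a one-sided estimate twice. Computing ranks in
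finite $p$-group quotients goes back at least to Farkas and Snider
\cite{FS}. Lemma \ref{Lchar} is a weak consequence of Chouinard's
theorem \cite{Chouinard}, which itself depends on \cite{Serre}. We
prove it directly, by a restriction to cyclic subgroups familiar from
the theory of projective lattices (compare \cite{Swan}). What appears
to be new is the observation that this elementary statement suffices.

We close the introduction with the two facts from analysis that we
shall quote. The proof in \cite{FL} depends on both. Every square
matrix $A$ over $\mathcal{U}(G)$ has a von Neumann rank $\rk A$, the
von Neumann dimension of its image.
\begin{enumerate}[({A}1)]
\item The rank is additive on block diagonal sums and is unchanged by
multiplication by invertible matrices. An element of $\mathcal{U}(G)$
has rank in $[0,1]$. It has rank $0$ exactly when it is zero, and rank
$1$ exactly when it is invertible \cite[Chapter 8]{LueckBook}.
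\item Let $G$ be the inverse limit of a tower of finite quotients
$G/\Gamma_n$, and let $A\in\Mat_h(\Qbar[G])$. If $A_n$ is the linear
map given by left multiplication by $A$ on $\Qbar[G/\Gamma_n]^h$, then
\[
\rk A=\lim_{n\to\infty}(\rank A_n)/[G:\Gamma_n].
\]
This is L\"uck's approximation theorem \cite{Lueck} with algebraic
coefficients \cite[\S3.2]{DLMSY}.
\end{enumerate}

\section{Groups and Characters}

From now on $G$ is as in Theorem \ref{Tmain}, and $\Gamma$ is
identified with $\CS(u,d,p)$. Put $e=d^2$ and $\Gamma_n=\CS(u+n,d,p)$
for $n\ge0$. We need only three familiar properties of these groups.

\begin{Lem} \label{Lgroup}
\begin{enumerate}[\normalfont(a)]
\item The subgroup $\Gamma_n$ is the set of $p^n$th powers in
$\Gamma$. It has index $p^{ne}$, and
$\Gamma=\varprojlim\Gamma/\Gamma_n$.
\item Some $x_1,\dots,x_e\in\Gamma$ generate $\Gamma$ modulo every
$\Gamma_n$.
\item Every commutator in $\Gamma$ is a $p$th power in $\Gamma$, and
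is a fourth power if $p=2$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $j\ge u$, the exponential series maps $p^j\Mat_d(\mathbb{Z}_p)$
bijectively onto $\CS(j,d,p)$, and $\exp(pX)=\exp(X)^p$. This gives
the first assertion of (a); the others follow by reducing entries
modulo $p^{u+n}$. For (b), lift a basis of
$\Gamma/\Gamma_1\cong(\mathbb{Z}/p\mathbb{Z})^e$. The lifts generate
the $p$-group $\Gamma/\Gamma_n$, because $p$th powers lie in its
Frattini subgroup. Finally, elements of $\Gamma$ commute modulo
$p^{2u}$, so commutators lie in $\Gamma_u$. This gives (c).
\end{proof}

By (a), each $\Gamma_n$ is normal in $G$, and
$G=\varprojlim G/\Gamma_n$ is a compact group. The next lemma is our
only use of the hypothesis that $G$ is torsion-free.

\begin{Lem} \label{Ltorsion}
For large $n$, every element of prime order in $G/\Gamma_n$ lies in
$\Gamma/\Gamma_n$. In particular, $G/\Gamma_n$ is a $p$-group.
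\end{Lem}
\begin{proof}
The closed sets
$Z_n=\{g\in G\setminus\Gamma\mid g^{[G:\Gamma]}\in\Gamma_n\}$ decrease
with $n$, and their intersection is empty because $G$ is torsion-free.
By compactness, $Z_n$ is empty for large $n$. But if $g\notin\Gamma$
and $g\Gamma_n$ has prime order, then that prime divides $[G:\Gamma]$,
and so $g\in Z_n$. The last assertion follows from Cauchy's theorem.
\end{proof}

Let $K$ be a finite extension of $\mathbb{Q}_p$, with ring of integers
$R$, uniformizer $\pi$ and residue field $k$. \emph{All modules are
right modules.} Here is our substitute for the theorems of Serre and
Brumer.

\begin{Lem} \label{Lchar}
Let $H$ be a finite $p$-group and let $U$ be a subgroup containing all
its elements of order $p$. If an $R[H]$-module $L$ is free of finite
rank $r$ over $R[U]$, then $[H:U]$ divides $r$.
\end{Lem}
\begin{proof}
Let $1\ne g\in H$ have order $pm$. Then $g^m\in U$, so $V=L/\pi L$ is
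free over $k[\langle g^m\rangle]$. Hence the kernel of
$g^m-1=(g-1)^m$ on $V$ has dimension $(\dim_kV)/p$. If
$j_1,j_2,\dots$ are the sizes of the Jordan blocks of $g$ on $V$, this
says that
\[
\sum_i\min(j_i,m)=\sum_i j_i/p .
\]
For $1\le j\le pm$ we have $\min(j,m)\ge j/p$, with equality only when
$j=pm$. So every block has size $pm$, which means that $V$ is free
over $k[\langle g\rangle]$. Lift a free basis to $L$. By Nakayama's
lemma, its translates under $\langle g\rangle$ form an $R$-basis of
$L$. Since $g$ permutes this basis without fixed points, $g$ has trace
zero.

Consequently the idempotent $|H|^{-1}\sum_{g\in H}g$ has trace
$r|U|/|H|$ on $K\otimes_RL$. In characteristic zero, this number is
the dimension of the image of the idempotent, so it is an integer.
\end{proof}

\section{The Completed Group Ring}

Set $\Lambda=\varprojlim R[\Gamma/\Gamma_n]$. This is a compact
Hausdorff ring without $\pi$-torsion, and $\bigcap_t\pi^t\Lambda=0$.
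Its quotient $\Omega=\Lambda/\pi\Lambda$ is
$\varprojlim k[\Gamma/\Gamma_n]$. Let $\omega$ be the augmentation
ideal of $\Omega$ and let $I_s$ be the preimage of $\omega^s$ in
$\Lambda$, with $I_s=\Lambda$ for $s\le0$. We write
\[
\gr\Lambda=\bigoplus_{s\ge0}I_s/I_{s+1},\qquad
S=k[X_1,\dots,X_e],\qquad b_i=x_i-1 .
\]

\begin{Lem} \label{Lgraded}
The ideals $I_s$ are closed and their intersection is $\pi\Lambda$.
There is a surjection of graded $k$-algebras $S\to\gr\Lambda$ sending
$X_i$ to $b_i+I_2$.
\end{Lem}
\begin{proof}
We work in $\Omega$. The right ideal $\sum_ib_i\Omega$ is compact. By
Lemma \ref{Lgroup}(b) it has the same image as $\omega$ in each
$k[\Gamma/\Gamma_n]$, so it equals $\omega$. Thus
$\omega^s=\sum_ib_i\omega^{s-1}$. By induction, $\omega^s$ is compact
and $\omega^s/\omega^{s+1}$ is spanned by words of length $s$ in the
$b_i$. Also $\bigcap_s\omega^s=0$, because the augmentation ideal of
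each $k[\Gamma/\Gamma_n]$ is nilpotent.

It remains to check that the $b_i$ commute modulo $\omega^3$. We have
\[
b_ib_j-b_jb_i=(c-1)x_jx_i,\qquad c=x_ix_jx_i^{-1}x_j^{-1}.
\]
By Lemma \ref{Lgroup}(c), there is a $z\in\Gamma$ for which $c-1$ is
$(z-1)^p$ if $p$ is odd, and $(z-1)^4$ if $p=2$. In both cases
$c-1\in\omega^3$.
\end{proof}

A \emph{weighted free module} is a free $\Lambda$-module $F$ with a
finite basis $f_1,\dots,f_h$ and an integer weight $w_j\ge0$ for each
$f_j$. It is filtered by the closed submodules
\[
F_s=\bigoplus_jf_jI_{s-w_j},
\]
which satisfy $F_0=F$ and $\bigcap_sF_s=\pi F$. For a submodule $N$ of
$F$, put
\[
\gr N=\bigoplus_{s\ge0}(N\cap F_s)/(N\cap F_{s+1})\subseteq\gr F .
\]
By Lemma \ref{Lgraded} and Hilbert's basis theorem, this is a finitely
generated graded $S$-module. We shall compare two measures of the size
of $N$:
\[
\rho(N)=\rank_S\gr N,\qquad
r_n(N)=\rank_R\bigl(\text{image of $N$ in }R[\Gamma/\Gamma_n]^h\bigr).
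\]
Here rank over a commutative domain means dimension after tensoring
with its field of fractions.

\section{Counting Monomials}

\begin{Lem} \label{Lcount}
Let $N$ be a submodule of a weighted free module $F$ of rank $h$, and
set $W=\gr F/\gr N$. Then, as $q=p^n$ tends to infinity,
\[
hq^e-r_n(N)\le(\rank_SW)\,q^e+O(q^{e-1}).
\]
\end{Lem}
\begin{proof}
The left side is the $R$-rank of the cokernel of
$N\to R[\Gamma/\Gamma_n]^h$. It is at most $\dim_kC$, where $C$ is the
cokernel of $N\to k[\Gamma/\Gamma_n]^h$. The images of the $F_s$ give
a filtration of $C$ that reaches zero, and the associated graded
$S$-module is a quotient of $W$. This quotient is killed by the ideal
$\mathfrak{a}=(X_1^q,\dots,X_e^q)$, since $b_i^q=x_i^q-1=0$ in
$k[\Gamma/\Gamma_n]$. Therefore $\dim_kC\le\dim_kW/W\mathfrak{a}$.

Choose a finite series for $W$ with cyclic factors. Then
$\dim_kW/W\mathfrak{a}$ is at most the sum of the corresponding
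dimensions for the factors. Exactly $\rank_SW$ factors are isomorphic
to $S$, and each contributes $q^e$. Any other factor is a quotient of
$S/fS$ for some $f\ne0$. Let $X_1^{a_1}\cdots X_e^{a_e}$ be the
lexicographically greatest monomial of $f$. Modulo $f$, a monomial
divisible by this one is a combination of smaller monomials. So
$S/(fS+\mathfrak{a})$ is spanned by the monomials that are not
divisible by it and have all exponents less than $q$. There are at
most $(a_1+\dots+a_e)q^{e-1}$ of these.
\end{proof}

The count gives Lazard's description of $\gr\Lambda$ at no extra cost.

\begin{Cor} \label{Ccount}
The map $S\to\gr\Lambda$ is an isomorphism. For every submodule $N$ of
a weighted free module,
\[
\liminf_{n\to\infty}r_n(N)/[\Gamma:\Gamma_n]\ge\rho(N).
\]
\end{Cor}
\begin{proof}
Lemma \ref{Lcount} with $F=\Lambda$ and $N=0$ gives
$\rank_S\gr\Lambda\ge1$, whereas proper quotients of $S$ have rank
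zero. This proves the first assertion. It follows that in Lemma
\ref{Lcount} the module $\gr F$ is always free of rank $h$ over $S$.
So $\rank_SW=h-\rho(N)$, which gives the second assertion.
\end{proof}

\section{Syzygies}

Call a submodule $N$ of a weighted free module $F$ \emph{pure} if
$F/N$ has no $\pi$-torsion. In that case $N\cap\pi F=\pi N$.

Given a pure $N$, choose elements $y_j\in N\cap F_{s_j}$, for
$1\le j\le m$, whose classes in the respective degrees $s_j$ generate
$\gr N$. Let $E$ be the weighted free module with weights
$s_1,\dots,s_m$, and let $\varphi\colon E\to N$ send its basis to
$y_1,\dots,y_m$. We call any map obtained in this way a \emph{cover}
of $N$. Its kernel is pure in $E$, because $F$ has no $\pi$-torsion.

\begin{Lem} \label{Llift}
A cover $\varphi\colon E\to N$ is surjective. If $N'$ is its kernel,
then
\[
0\longrightarrow\gr N'\longrightarrow\gr E\longrightarrow\gr N
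\longrightarrow0
\]
is exact. In particular, $\rho(N)+\rho(N')=m$.
\end{Lem}
\begin{proof}
We use the following consequence of compactness. If $Y\subseteq F$ is
closed and $B_0\supseteq B_1\supseteq\cdots$ are closed subgroups of
$F$, then
\begin{equation} \label{Ecompact}
\bigcap_t(Y+B_t)=Y+\bigcap_tB_t .
\end{equation}
Indeed, for $y$ in the left side, the nonempty closed sets
$Y\cap(y+B_t)$ decrease and so have a common point.

By the choice of the $y_j$, we have
$N\cap F_s=\varphi(E_s)+(N\cap F_{s+1})$ for all $s$. Iteration gives
$N\cap F_s\subseteq\varphi(E_s)+F_t$ for all $t$. Since $\varphi(E_s)$
is compact, \eqref{Ecompact} yields
$N\cap F_s\subseteq\varphi(E_s)+\pi F$. By purity,
\begin{equation} \label{Estrict}
N\cap F_s=\varphi(E_s)+\pi N .
\end{equation}
Iterating the case $s=0$ gives $N\subseteq\varphi(E)+\pi^tF$ for all
$t$, so $N=\varphi(E)$ by \eqref{Ecompact}. Now
$\pi N=\varphi(\pi E)\subseteq\varphi(E_s)$, and \eqref{Estrict} shows
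that
\[
0\longrightarrow N'\cap E_s\longrightarrow E_s\longrightarrow
N\cap F_s\longrightarrow0
\]
is exact for every $s$. The quotient of the sequence for $s$ by the
sequence for $s+1$ is therefore exact too.
\end{proof}

\begin{Cor} \label{Cfree}
If $N$ is pure and $\gr N$ has a homogeneous $S$-basis, then $N$ is a
free $\Lambda$-module of rank $\rho(N)$.
\end{Cor}
\begin{proof}
Use the basis to define a cover. Its kernel $N'$ has $\gr N'=0$, so
$N'\subseteq\bigcap_sE_s=\pi E$. Purity gives $N'=\pi N'$, whence
$N'\subseteq\bigcap_t\pi^tE=0$.
\end{proof}

\begin{Prop} \label{Plimit}
If $N$ is pure, then
$\lim_{n\to\infty}r_n(N)/[\Gamma:\Gamma_n]=\rho(N)$.
\end{Prop}
\begin{proof}
A cover of $N$ induces a map
$R[\Gamma/\Gamma_n]^m\to R[\Gamma/\Gamma_n]^h$. Its image is the image
of $N$, and its kernel contains the image of $N'$. Hence
\[
\frac{r_n(N)}{[\Gamma:\Gamma_n]}+\frac{r_n(N')}{[\Gamma:\Gamma_n]}
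\le m=\rho(N)+\rho(N').
\]
Now apply Corollary \ref{Ccount} to both $N$ and $N'$.
\end{proof}

\section{Torsion-Free Extensions} \label{Sext}

Let $T$ be a transversal for $\Gamma$ in $G$ with $1\in T$. Then
\[
R[[G]]=\varprojlim R[G/\Gamma_n]=\bigoplus_{t\in T}t\Lambda .
\]
Let $F$ be a free $R[[G]]$-module with basis $f_1,\dots,f_h$ and
weights $w_1,\dots,w_h$. We always regard such an $F$ as a weighted
free $\Lambda$-module by giving each basis element $f_jt$ the weight
$w_j$. Thus $F_s=\bigoplus_jf_jR[[G]]I_{s-w_j}$. Conjugation by $G$
preserves $\Lambda$ and its augmentation, hence every $I_s$. It
follows that every $F_s$ is stable under $G$.

\begin{Thm} \label{Tdivide}
If $N$ is a pure $R[[G]]$-submodule of such a module $F$, then
$[G:\Gamma]$ divides $\rho(N)$.
\end{Thm}
\begin{proof}
Choose $y_1,\dots,y_m$ defining a cover of $N$, with
$y_j\in N\cap F_{s_j}$. For $t\in T$ we also have
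$y_jt\in N\cap F_{s_j}$, so the larger family of all $y_jt$ defines a
cover as well. This second cover is the $R[[G]]$-linear map
$R[[G]]^m\to N$ sending the standard basis, with weights $s_j$, to the
$y_j$. Its kernel $N'$ therefore satisfies the hypothesis of the
theorem, and Lemma \ref{Llift} gives
\[
\rho(N)+\rho(N')=m[G:\Gamma].
\]
So we may replace $N$ by $N'$.

Make this replacement $e$ times. By Lemma \ref{Llift}, the effect is
to replace $\gr N$ by its $e$th syzygy in a graded free resolution
over $S$. Hilbert's syzygy theorem states that such a syzygy of a
finitely generated graded module over $k[X_1,\dots,X_e]$ has a
homogeneous basis \cite[Chapter 19]{Eisenbud}. By Corollary
\ref{Cfree}, we may thus assume that $N$ is free of rank $\rho(N)$
over $\Lambda$.

Take $n$ as in Lemma \ref{Ltorsion}, and let $J$ be the kernel of
$\Lambda\to R[\Gamma/\Gamma_n]$. This ideal is stable under
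conjugation by $G$ and contains $\gamma-1$ for all
$\gamma\in\Gamma_n$. Hence $L=N/NJ$ is an $R[G/\Gamma_n]$-module, and
it is free of rank $\rho(N)$ over $R[\Gamma/\Gamma_n]$. Lemma
\ref{Lchar}, with $H=G/\Gamma_n$ and $U=\Gamma/\Gamma_n$, completes
the proof.
\end{proof}

\section{Ranks of Matrices}

\begin{Prop} \label{Pinteger}
If $A\in\Mat_h(\Qbar[G])$, then $\rk A$ is an integer.
\end{Prop}
\begin{proof}
The coefficients of $A$ lie in a number field, which we embed in a
finite extension $K$ of $\mathbb{Q}_p$. The maps $A_n$ in (A2) have
the same ranks over $K$ as over $\Qbar$. After multiplying $A$ by a
power of $p$, we may assume that $A\in\Mat_h(R[G])$.

Let $F=R[[G]]^h$, with all weights zero, and put
\[
N=\{y\in F\mid \pi^iy\in AF\text{ for some }i\ge0\}.
\]
This is a pure $R[[G]]$-submodule. It is finitely generated by Lemma
\ref{Llift}, so $\pi^iN\subseteq AF\subseteq N$ for a single $i$.
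Therefore $r_n(N)=r_n(AF)=\rank A_n$. By (A2) and Proposition
\ref{Plimit},
\[
\rk A=\lim_{n\to\infty}\frac{r_n(N)}{[G:\Gamma]\,[\Gamma:\Gamma_n]}
=\frac{\rho(N)}{[G:\Gamma]},
\]
and this is an integer by Theorem \ref{Tdivide}.
\end{proof}

The passage from integer ranks to a division ring is due to Linnell
\cite{Linnell}; see also \cite[Lemma 10.39]{LueckBook}. We include the
argument, which uses Cohn's rational closure \cite[Chapter 7]{Cohn}.

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $D(G)$ consist of all elements $vA^{-1}w$ of $\mathcal{U}(G)$,
where $v$, $A$ and $w$ are a row, a square matrix and a column over
$\Qbar[G]$, and $A$ is invertible over $\mathcal{U}(G)$. This set
contains $\Qbar[G]$. It is a subring because
\begin{align*}
vA^{-1}w+v'B^{-1}w'&=\begin{pmatrix}v&v'\end{pmatrix}
\begin{pmatrix}A&0\\0&B\end{pmatrix}^{-1}
\begin{pmatrix}w\\w'\end{pmatrix},\\
vA^{-1}w\cdot v'B^{-1}w'&=\begin{pmatrix}v&0\end{pmatrix}
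\begin{pmatrix}A&-wv'\\0&B\end{pmatrix}^{-1}
\begin{pmatrix}0\\w'\end{pmatrix}.
\end{align*}
Suppose that $a=vA^{-1}w\ne0$, where $A$ has size $h$, and consider
\[
P=\begin{pmatrix}A&w\\-v&0\end{pmatrix}
=\begin{pmatrix}1&0\\-vA^{-1}&1\end{pmatrix}
\begin{pmatrix}A&0\\0&a\end{pmatrix}
\begin{pmatrix}1&A^{-1}w\\0&1\end{pmatrix}.
\]
By (A1) we have $\rk a=\rk P-h$, which is an integer by Proposition
\ref{Pinteger}. As $a\ne0$, its rank is $1$ and it is invertible. Then
$P$ is invertible, and $a^{-1}$ is the bottom right entry of $P^{-1}$.
Hence $a^{-1}\in D(G)$.
\end{proof}

The matrices in $\Gamma$ played no part after Lemma \ref{Lgroup}. That
lemma holds for every uniform pro-$p$ group $\Gamma$ of dimension $e$,
with $\Gamma_n=\Gamma^{p^n}$ \cite[Theorem 3.6 and Definition
4.1]{DDMS}. Moreover, every pro-$p$ group of finite rank has an open
normal uniform subgroup \cite[Corollary 4.3]{DDMS}. So the same proof
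gives the more general result stated at the end of \cite{FL}.

\begin{Thm}
The conclusion of Theorem \ref{Tmain} holds for every torsion-free
pro-$p$ group $G$ of finite rank.
\end{Thm}

\end{document}
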